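\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\Z{{\mathbb Z}}
\def\R{{\mathbb R}}
\def\Q{{\mathbb Q}}
\def\C{{\mathbb C}}
\def\HH{{\mathbb H}}
\def\OO{{\mathbb O}}

\begin{document}

\title{Topology of positively curved manifolds with symmetry rank two}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider isometric actions of a two-dimensional torus on positively curved manifolds of arbitrary dimension. We determine the rational cohomology ring of every fixed point component whose weights do not lie on exactly three lines. The exception is necessary, as the octonionic flag manifold shows. It follows that Hopf's conjecture on the Euler characteristic holds for symmetry rank two unless one particular configuration of weights occurs, and that it holds without exception in dimensions $\leq 22$. We also show that $G_2/SO(4)$ has no positively curved metric of symmetry rank two, which answers a question of Dessai.
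\end{abstract}

\section{Introduction}

The subject of this paper is the topology of closed connected Riemannian manifolds of positive sectional curvature on which a torus $T$ of rank two acts effectively by isometries. Dessai \cite{De} showed that a simply connected $8$-manifold of this kind has Euler characteristic $2$, $3$ or $5$. We are interested in what can be said in all dimensions.

The main test is Hopf's conjecture that an even dimensional positively curved manifold has positive Euler characteristic. Nienhaus and Wulle \cite{NW} recently proved it for symmetry rank $\geq 3$, and Wulle \cite{Wu} disproved it for symmetry rank $1$. Rank two is the only case left. We reduce this case to a single configuration of weights.

Let $F$ be a component of the fixed point set $M^T$. The \emph{weights} at $F$ are the non-trivial characters of $T$ occurring in $T_pM\otimes\C$ for $p\in F$, written additively. Their \emph{multiplicities} are taken in this complex representation. We call $F$ \emph{triangular} if there are pairwise independent weights $\alpha,\beta,\gamma$ at $F$ with
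$$\alpha+\beta+\gamma=0,$$
such that every weight at $F$ has an integral multiple equal to $\alpha$, $\beta$ or $\gamma$. We then call $\alpha,\beta,\gamma$ the \emph{extreme weights}. In particular, the weights at a triangular component lie on exactly three lines through the origin.

\begin{theorem}\label{main}
Let a torus $T$ of rank two act effectively and isometrically on an orientable positively curved manifold $M$, and let $F$ be a component of $M^T$. If $F$ is not triangular, then it has the rational cohomology ring of
$$S^l,\quad \C P^l,\quad \HH P^l,\quad S^2\times \HH P^l\quad\text{or}\quad S^3\times \HH P^l$$
for some $l\geq 0$.
\end{theorem}

Triangular components have to be excluded, see example (i) below. For the Euler characteristic we can exclude a little less.

\begin{theorem}\label{euler}
Let a torus $T$ of rank two act effectively and isometrically on an orientable positively curved manifold $M$ of even dimension. Suppose that a component $F$ of $M^T$ has a non-zero odd Betti number. Then $F$ is triangular, $\dim F\geq 6$, and each extreme weight has multiplicity $\geq 3$.

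If no component has these three properties, then $\chi(M)\geq 2$. In particular, $\chi(M)\geq 2$ whenever $\dim M\leq 22$.
\end{theorem}

Bott's conjecture predicts that simply connected positively curved manifolds are rationally elliptic. For such manifolds it is enough to look at one fixed point.

\begin{theorem}\label{elliptic}
In the situation of Theorem \ref{euler}, let $M$ be simply connected and rationally elliptic. If some component of $M^T$ lacks one of the three properties, then all odd Betti numbers of $M$ vanish.
\end{theorem}

These results do not settle Hopf's conjecture for symmetry rank two. The triangular case remains open in dimensions $\geq 24$.

We recall the earlier work. P\"uttmann and Searle \cite{PS} and Rong and Su \cite{RS} proved the conjecture under bounds on the symmetry rank which grow linearly with the dimension. The bound of \cite{RS} covers rank two in dimensions $\leq 20$, so the last sentence of Theorem \ref{euler} is new only in dimension $22$. The point of our results is that the other statements do not depend on the dimension.

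Using Wilking's connectivity theorem \cite{Wi}, Kennard \cite{Ke} obtained a logarithmic bound in dimensions divisible by four. The first bound independent of the dimension, rank five, is due to Kennard, Wiemeler and Wilking \cite{KWW}. It was lowered to four by Nienhaus \cite{Ni} and to three in \cite{NW}. In the other direction, following the metric of Brendle and Hung on $S^2\times S^2$ \cite{BH}, positively curved metrics have been found on $S^3\times S^3$ \cite{GFL}, on $S^7\times S^7$ \cite{LP,Wu} and on $S^{15}\times S^{15}$ \cite{S15}.

Our strategy is that of \cite{KWW}: we pass to the fixed point set of a subgroup in which $F$ is a transversal intersection. In \cite{KWW,Ni} the subgroup has positive dimension, and this uses up symmetry rank. The new ingredient here is Lemma \ref{lattice}. It shows that in rank two a \emph{finite} subgroup suffices unless $F$ is triangular. To analyse the transversal intersection we use equivariant localization, an idea which is due in this context to Nienhaus and Wulle \cite{NW}.

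We illustrate the results with four classes of examples.

\bigskip\noindent
{\bf (i) The octonionic flag manifold:} The group $G_2={\rm Aut}(\OO)$ acts isometrically on Wallach's positively curved manifold $F_4/Spin(8)$ of flags in $\OO P^2$ \cite{Wa}. A maximal torus of $G_2$ fixes exactly $\C\subset\OO$, so its fixed point set is the complex flag manifold $SU(3)/T^2$. This has $b_2=2$ and is not in the list of Theorem \ref{main}. It is triangular of dimension $6$, and the extreme weights have multiplicity $3$.

\bigskip\noindent
{\bf (ii) Symmetry rank three:} Let $F$ be a fixed point component of an effective isometric $T^3$-action, with weights on $m\geq3$ lines. If $m\geq 4$, the weights of a generic subtorus of rank two lie on $m$ lines. If $m=3$, the lines are independent, and there is a subtorus of rank two on which no weight vanishes and two of the lines coincide. In both cases $F$ is a non-triangular fixed point component of the subtorus. Thus Theorem \ref{main} contains the Hopf conjecture for symmetry rank three \cite{NW}.

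\bigskip\noindent
{\bf (iii) Products of spheres and Lie groups:} Let $M$ be a product of two simply connected spheres of odd dimension, or a compact simply connected Lie group of even dimension. By Theorem \ref{elliptic}, a $T^2$-action can preserve a positively curved metric on $M$ only if \emph{every} fixed point component is triangular. For instance, the isometry group of such a metric cannot contain $SO(5)$ or $Sp(2)$ acting with a fixed point. Indeed, the weights at that point would be invariant under a rotation of order four, so they would lie on an even number of lines. The diagonal action of the maximal torus of $G_2$ on $S^{15}\times S^{15}\subset\OO^2\times\OO^2$ is not excluded.

\bigskip\noindent
{\bf (iv) Biquotients in dimension eight:} Dessai showed that a simply connected $8$-dimensional biquotient with positive curvature and symmetry rank $\geq2$ is diffeomorphic to a rank one symmetric space or to $G_2/SO(4)$. He left open whether the last space occurs \cite[\S4]{De}. A separate short argument shows that it does not.

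\begin{corollary}\label{biquotient}
The manifold $G_2/SO(4)$ has no metric of positive curvature and symmetry rank $\geq 2$. Hence the simply connected $8$-dimensional biquotients with such a metric are exactly $S^8$, $\C P^4$ and $\HH P^2$.
\end{corollary}

Section \ref{tools} collects the results we quote. Theorem \ref{main} is proved in Section \ref{fixed} and Theorem \ref{euler} in Section \ref{eulersection}. The last section contains the proofs of Theorem \ref{elliptic} and Corollary \ref{biquotient}.

\section{Tools from geometry and topology}\label{tools}

Manifolds are closed and cohomology has rational coefficients unless we say otherwise. Fixed point components of groups of isometries are totally geodesic. For a torus they have even codimension, and they are orientable if the ambient manifold is.

A positively curved manifold of dimension $\geq2$ has $b_1=0$. By Synge's theorem it is orientable if its dimension is odd, and simply connected if it is orientable of even dimension. By Berger's theorem an isometric torus action on it has a fixed point if the dimension is even.

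\bigskip\noindent
{\bf Intersection theorem (\cite{Fr}):} Two connected totally geodesic submanifolds of a positively curved $n$-manifold intersect if their dimensions add up to at least $n$.

\bigskip\noindent
{\bf Connectivity theorem (\cite[Th.~2.1]{Wi}):} Let $N$ be a positively curved $n$-manifold.
\begin{enumerate}
\item Let $F$ be a fixed point component of codimension $k$ of a non-trivial isometric circle action. Then $F\hookrightarrow N$ is $(n-2k+2)$-connected.
\item Let $A$ and $B$ be connected totally geodesic submanifolds with $\dim A\leq\dim B$ and $d=\dim A+\dim B-n\geq0$. Then $A\cap B\hookrightarrow A$ is $d$-connected.
\end{enumerate}

For a circle $S$ we write $H_S^*$ for Borel equivariant cohomology and $H_S^*(pt)=\Q[t]$, $\deg t=2$. If $S$ acts trivially on $F$, then $H_S^*(F)=H^*(F)[t]$. Degrees in $t$ and leading coefficients refer to this polynomial ring. The following facts can be found in \cite{AP,AB,Br}.

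\begin{theorem}\label{top}
Let $S$ act smoothly on a compact manifold $X$, possibly with boundary.
\begin{enumerate}
\item $\chi(X)=\chi(X^S)$.
\item The restriction $H_S^*(X)\to H_S^*(X^S)$ becomes an isomorphism after inverting $t$.
\item If $Y\hookrightarrow X$ is a $d$-connected inclusion of an invariant submanifold, then $H_S^i(X)\to H_S^i(Y)$ is bijective for $i<d$ and injective for $i=d$.
\item Let $X$ be closed and oriented. For a component $F$ of $X^S$ of codimension $k$, the equivariant Euler class $e_F$ of its normal bundle has degree $k/2$ in $t$, and its leading coefficient is a non-zero number. For $z\in H_S^*(X)$,
$$\int_X z=\sum_F\int_F\frac{z|_F}{e_F}.$$
\end{enumerate}
\end{theorem}

\section{Fixed point components}\label{fixed}

We first treat the case in which the weights lie on two lines. Statements of this kind, with larger tori available, are central to \cite{KWW,Ni}, and the use of localization follows \cite{NW}. We include a complete proof.

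\begin{proposition}\label{twolines}
Let a torus $T$ of rank two act isometrically on an orientable positively curved manifold $N$. Let $F$ be a component of $N^T$ whose weights lie on exactly two lines. Then $F$ has one of the cohomology rings listed in Theorem \ref{main}.
\end{proposition}

\begin{proof}
We may assume that $F$ is neither a point nor a rational cohomology sphere. Then $f=\dim F\geq4$.

The two lines split the normal bundle of $F$ as $E_1\oplus E_2$, with ranks $0<k_1\leq k_2$. Let $S_i\subset T$ be the circle acting trivially on $E_i$, and let $N_i$ be the component of $N^{S_i}$ containing $F$. Then $\dim N_i=f+k_i$ and $\dim N=f+k_1+k_2$. By the connectivity theorem $N_1\cap N_2\hookrightarrow N_1$ is $f$-connected. So $N_1\cap N_2$ is connected. Being fixed by $T$, it is equal to $F$.

Consider the action of $S=S_2$ on $N_1$. One of its fixed point components is $F$, and we use the letter $F'$ for the others. By Theorem \ref{top},
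\begin{equation}\label{restriction}
H_S^i(N_1)\to H_S^i(F)\quad\text{is bijective for $i<f$ and injective for $i=f$.}
\end{equation}
For $z\in H^i(F)\subset H_S^i(F)$ with $i<f$, let $\tilde z\in H_S^i(N_1)$ denote its unique extension.

\medskip\noindent
{\em Claim 1:} Let $z\in H^i(F)$, $0<i<f$. If $\tilde z|_{F'}=0$ for all $F'$, then $z=0$.

\medskip
Let $w\in H^{f-i}(F)$. The class $\tilde z\tilde w$ has degree $f<\dim N_1$, so its integral vanishes. Only $F$ contributes to the localization formula, and $zw$ has top degree. Hence
$$0=\int_F\frac{zw}{e_F}=c\,t^{-k_1/2}\int_Fzw$$
for some number $c\neq0$. Poincar\'e duality gives $z=0$.

In particular there is at least one component $F'$, since $F$ is not a cohomology sphere. Let $\nu$ be the normal bundle of $N_1$ in $N$, and let $s\in H_S^4(N_1)$ be its first equivariant Pontrjagin class. As $S$ acts trivially on $\nu|_F=E_2$, the class $s_0=s|_F$ lies in $H^4(F)$.

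\medskip\noindent
{\em Claim 2:} For every $F'$ the class $s|_{F'}$ has degree $2$ in $t$, and its leading coefficient is a positive number.

\medskip
The coefficient of $t^2$ is the sum of the squares of the rotation numbers of $S$ on $\nu|_{F'}$. Suppose that it vanishes. Then the component $N_2'$ of $N^S$ containing $F'$ has dimension $\dim F'+k_2$, and
$$\dim N_2+\dim N_2'\geq f+2k_2\geq\dim N.$$
The intersection theorem gives $N_2'=N_2$. Thus $F'\subset N_1\cap N_2=F$, a contradiction.

It follows that $s|_{F'}$ is not a zero divisor. Together with Claim 1 this shows that
\begin{equation}\label{cancel}
s\tilde z=0\ \Longrightarrow\ z=0\qquad(z\in H^i(F),\ 0<i<f).
\end{equation}

\medskip\noindent
{\em Claim 3:} Multiplication by $s_0$ is an isomorphism $H^i(F)\to H^{i+4}(F)$ for $0\leq i\leq f-4$.

\medskip
By Claim 2 we have $s\neq0$, so $s_0\neq0$ by (\ref{restriction}). This is injectivity for $i=0$. If $i>0$ and $s_0z=0$, then $s\tilde z=0$ by (\ref{restriction}), and $z=0$ by (\ref{cancel}). So all these maps are injective. Under Poincar\'e duality the transpose of the map in degree $i$ is the map in degree $f-4-i$. Hence they are also surjective.

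\medskip
We write $b_i=b_i(F)$ and recall that $b_1=b_{f-1}=0$. By Claim 3, for $0\leq i\leq f$ the number $b_i$ depends only on $i$ modulo $4$. The case $f\equiv1\bmod4$ is therefore impossible. If $f\equiv3\bmod4$, then $b_2=0$ and $b_3=1$, and $F$ has the cohomology ring of $S^3\times\HH P^l$.

Let $f\equiv0\bmod4$. Then $b_3=0$, and the product $H^2(F)\times H^2(F)\to H^4(F)=\Q s_0$ is a non-degenerate symmetric form. If $b_2\geq2$, there are non-zero $u,v\in H^2(F)$ with $u^2=\lambda s_0$, $\lambda\neq0$, and $uv=0$. By (\ref{restriction}) we get $\tilde u^2=\lambda s$ and $\tilde u\tilde v=0$. So $s\tilde v=0$, which contradicts (\ref{cancel}). Thus $b_2\leq1$, and $F$ has the cohomology ring of $\HH P^l$ or $\C P^l$.

Finally let $f\equiv2\bmod4$, so that $f\geq6$ and $b_2=1$. We show that $b_3=0$. Otherwise, by Claim 3 and Poincar\'e duality, there are $x,y\in H^3(F)$ with $xy\neq0$. Write $xy=s_0u$ with $0\neq u\in H^2(F)$. By (\ref{restriction}),
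$$\tilde x\tilde y=s\tilde u.$$
Each $F'$ has even dimension, so $H^1(F')=0$. Hence $\tilde x|_{F'}$ and $\tilde y|_{F'}$ lie in $H^3(F')$, and their product does not involve $t$. By Claim 2, however, $(s\tilde u)|_{F'}$ has degree $\geq2$ in $t$ unless $\tilde u|_{F'}=0$. So $\tilde u$ vanishes on every $F'$, which contradicts Claim 1.

Thus $b_3=0$. Now $F$ has the cohomology ring of $S^2\times\HH P^l$ if the generator of $H^2(F)$ has square zero, and that of $\C P^l$ otherwise.
\end{proof}

We next decide when a finite subgroup leads to this situation.

\begin{lemma}\label{lattice}
Let $W=-W$ be a finite subset of $\Z^2\setminus\{0\}$ which spans $\R^2$. Then one of the following holds.
\begin{enumerate}
\item There are independent $u,v\in W$ such that every element of $W\cap(\Z u+\Z v)$ is a multiple of $u$ or of $v$.
\item There are pairwise independent $\alpha,\beta,\gamma\in W$ with $\alpha+\beta+\gamma=0$ such that every element of $W$ has an integral multiple equal to $\alpha$, $\beta$ or $\gamma$.
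\end{enumerate}
\end{lemma}

\begin{proof}
Assume that the first statement fails. Choose $\alpha,\beta\in W$ with $|\det(\alpha,\beta)|$ maximal, and write $(p,q)$ for $p\alpha+q\beta$, where $p,q\in\Q$. By maximality $|p|,|q|\leq1$ for all $(p,q)\in W$.

By assumption $W$ contains a point $(p,q)$ with $p$ and $q$ non-zero integers. After replacing $\beta$ by $-\beta$ if necessary, we find that $\gamma=(-1,-1)\in W$. Taking determinants with $\gamma$ as well, we see that $W$ lies in the hexagon
$$H=\{(p,q)\mid\ |p|\leq1,\ |q|\leq1,\ |p-q|\leq1\},$$
whose vertices are $\pm\alpha,\pm\beta,\pm\gamma$.

We claim that $W$ lies on the three lines through the vertices. Suppose that $u=(p,q)\in W$ does not. These lines cut the plane into six open sectors, which the linear symmetries of $H$ permute transitively. All vertices belong to $W$, so after renaming them we may assume $0<p<q$.

Let $w=ku+l\alpha\in W$ with integers $k>0$ and $l$. Since $w=(kp+l,kq)$ lies in $H$,
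$$kq\leq1,\qquad kp+l\leq1,\qquad k(q-p)-l\leq1.$$
Both $kp$ and $k(q-p)$ are positive. The second inequality therefore gives $l<1$, and the third gives $l>-1$. So $l=0$. As $W=-W$, the pair $u,\alpha$ satisfies the first statement. This contradiction proves the claim.

Now let $r\alpha\in W$, so $0<|r|\leq1$. By assumption $\Z r\alpha+\Z\beta$ contains an element of $W$ off the lines $\R\alpha$ and $\R\beta$. By the claim this element lies on $\R\gamma$. So it has the form $(kr,l)$ with integers $k,l$ and $kr=l=\pm1$. Thus $\alpha$ is an integral multiple of $r\alpha$. The same argument applies to the other two lines.
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}:}
Identify the character group of $T$ with $\Z^2$. Since the action is effective, the set $W$ of weights at $F$ spans $\R^2$. As $F$ is not triangular, there are $u,v\in W$ as in the first part of Lemma \ref{lattice}.

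Let $\Gamma=\ker u\cap\ker v$, a finite subgroup of $T$, and let $N$ be the component of $M^\Gamma$ containing $F$. A character is trivial on $\Gamma$ if and only if it lies in $\Z u+\Z v$. Hence $N$ is a $T$-invariant totally geodesic submanifold in which the weights at $F$ lie on exactly two lines.

If $N$ is orientable, Proposition \ref{twolines} applies. Otherwise $N$ and $F$ have even dimension. Since $F$ is orientable, it is then simply connected. The action lifts to the orientation cover of $N$, and $F$ lifts to a fixed point component with the same weights. We apply Proposition \ref{twolines} to this cover.\qed

\section{Euler characteristic}\label{eulersection}

For triangular components we use the following lemma. Fixed point components of codimension at most four have been studied before, see \cite{RS,AK}. We give a short direct argument.

\begin{lemma}\label{codimfour}
Let a circle $S$ act isometrically and non-trivially on an orientable positively curved manifold $N$ of even dimension. A component $F$ of $N^S$ of codimension $k\leq4$ has no cohomology in odd degrees.
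\end{lemma}

\begin{proof}
Let $f=\dim F$. Since $H^1(F)=H^{f-1}(F)=0$, we only need to consider $x\in H^j(F)$ with $j$ odd and $3\leq j\leq f-3$. The inclusion $F\hookrightarrow N$ is $(f-k+2)$-connected and $j<f-k+2$. So $x$ extends to a class $\tilde x\in H_S^j(N)$.

Let $U$ be the complement of an open invariant tubular neighborhood of $F$. By duality and excision,
$$H^i(U)\cong H_{f+k-i}(N,F)=0\qquad\text{for }i\geq2k-2.$$
The Gysin sequence
$$H^{i+1}(U)\longrightarrow H_S^i(U)\overset{t}{\longrightarrow}H_S^{i+2}(U)$$
and Theorem \ref{top}, Part 2, show that $H_S^i(U)\to H_S^i(U^S)$ is injective for $i\geq2k-3$.

By the intersection theorem the components of $U^S$ have dimension $<k$. They are therefore points or $2$-spheres. It follows that $H_S^i(U)=0$ for odd $i\geq2k-3$.

The class $t^{k/2-1}\tilde x$ has odd degree $j+k-2\geq k+1\geq2k-3$. So it vanishes on $U$, and hence on the normal sphere bundle $\partial U$ of $F$. By the equivariant Gysin sequence of this bundle, $t^{k/2-1}x$ is a multiple of $e_F$. But every non-zero multiple of $e_F$ has degree $\geq k/2$ in $t$. Thus $x=0$.
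\end{proof}

\noindent{\bf Proof of Theorem \ref{euler}:}
Let $F$ have a non-zero odd Betti number. Its dimension is even, and it is at least $6$ because $b_1(F)=0$ and $F$ satisfies Poincar\'e duality. The even dimensional spaces in Theorem \ref{main} have no odd cohomology, so $F$ is triangular.

Let $\alpha$ be an extreme weight of multiplicity $m$, and let $N$ be the component of $M^{\ker\alpha}$ containing $F$. The only weights which are integral multiples of $\alpha$ are $\pm\alpha$. So $F$ is a fixed point component of codimension $2m$ for the action of the circle $T/\ker\alpha$ on $N$. As in the proof of Theorem \ref{main}, we may pass to the orientation cover of $N$. Lemma \ref{codimfour} gives $m\geq3$. In particular,
$$\dim M\geq6+3\cdot6=24.$$

Now suppose that no component has the three properties. Then $M^T$ has no odd cohomology. Choose a circle $S\subset T$ with $M^S=M^T$. By Theorem \ref{top}, Part 1, we have $\chi(M)=\dim H^*(M^T)$. The set $M^T$ is non-empty by Berger's theorem. It is not a single point, by the localization formula for $z=1$. Since its components are orientable, $\chi(M)\geq2$.\qed

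\bigskip
A torus action lifts to the orientation cover with the same weights. So for non-orientable manifolds the same hypotheses give $\chi(M)>0$.

\section{Rationally elliptic manifolds}

A simply connected manifold $X$ is \emph{rationally elliptic} if $\pi_*(X)\otimes\Q$ is finite dimensional. In this case put $\chi_\pi(X)=\sum_i(-1)^i\dim\pi_i(X)\otimes\Q$. We use two results.

Halperin \cite{Hal} proved that for such $X$ the following are equivalent: $\chi(X)>0$, $\chi_\pi(X)=0$, and the vanishing of all odd Betti numbers. Allday \cite{Al} (see also \cite[Ch.~3]{AP}) proved that a simply connected fixed point component $F$ of a torus action on $X$ is again rationally elliptic, with $\chi_\pi(F)=\chi_\pi(X)$.

\bigskip
\noindent{\bf Proof of Theorem \ref{elliptic}:}
Let $F$ be the given component. It is simply connected by Synge's theorem, and it has no odd cohomology by Theorem \ref{euler}. Hence $\chi_\pi(M)=\chi_\pi(F)=0$, and the odd Betti numbers of $M$ vanish.\qed

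\bigskip
We finish with dimension eight. Write $\Z_2=\Z/2\Z$.

\begin{proposition}\label{modtwo}
Let $M$ be a simply connected positively curved $8$-manifold of symmetry rank $\geq2$. Suppose that the ring $H^*(M;\Z_2)$ is generated by $H^2(M;\Z_2)$ and $Sq^1H^2(M;\Z_2)$. Then $H^*(M;\Z_2)$ vanishes in odd degrees.
\end{proposition}

\begin{proof}
Let $\sigma$ be an involution in a rank two torus of isometries. By \cite[Cor.~2.1 and Lemma 3.2]{De}, each component of $M^\sigma$ is either homeomorphic to a point, $S^2$, $S^4$ or $\C P^2$, or is a simply connected $6$-manifold with integral cohomology in even degrees only. In the last case the cohomology is torsion-free by Poincar\'e duality. So $H^*(M^\sigma;\Z_2)$ is concentrated in even degrees. As $\sigma$ lies in a circle,
$$\dim H^*(M^\sigma;\Z_2)=\chi(M^\sigma)=\chi(M).$$

Consider the mod $2$ spectral sequence of the Borel fibration for $\langle\sigma\rangle$. Its coefficient system is trivial because $\sigma$ is homotopic to the identity. We have $H^1(M;\Z_2)=0$, and a fixed point provides a section. So every class in $H^2(M;\Z_2)$ extends to an equivariant class.

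The classes which extend form a subring closed under $Sq^1$. Hence all classes extend. By \cite[Ch.~VII, Th.~1.6]{Br},
$$\dim H^*(M;\Z_2)=\dim H^*(M^\sigma;\Z_2)=\chi(M),$$
and the proposition follows.
\end{proof}

\noindent{\bf Proof of Corollary \ref{biquotient}:}
The mod $2$ cohomology ring of $G_2/SO(4)$ is generated by two non-zero classes $u_2$ and $u_3$ of degrees $2$ and $3$ \cite[\S17]{BoHi}. Since $H_2(G_2/SO(4);\Z)\cong\pi_1(SO(4))\cong\Z_2$, we have $Sq^1u_2=u_3$. Proposition \ref{modtwo} therefore excludes $G_2/SO(4)$. The second statement follows from \cite[Cor.~1.4]{De} and the standard metrics on the three remaining spaces.\qed

\begin{thebibliography}{KWW}

\bibitem[Al]{Al} C. Allday, On the rational homotopy of fixed point sets of torus actions, Topology 17 (1978).

\bibitem[AP]{AP} C. Allday and V. Puppe, Cohomological methods in transformation groups, Cambridge University Press, 1993.

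\bibitem[AK]{AK} M. Amann and L. Kennard, Positive curvature and torus symmetry in small dimensions, I: Dimensions 10, 12, 14, and 16, Commun. Contemp. Math. 22 (2020).

\bibitem[AB]{AB} M. F. Atiyah and R. Bott, The moment map and equivariant cohomology, Topology 23 (1984).

\bibitem[BoHi]{BoHi} A. Borel and F. Hirzebruch, Characteristic classes and homogeneous spaces I, Amer. J. Math. 80 (1958).

\bibitem[Br]{Br} G. Bredon, Introduction to compact transformation groups, Academic Press, 1972.

\bibitem[BH]{BH} S. Brendle and P.-K. Hung, A metric on $S^2\times S^2$ with positive sectional curvature, arXiv:2608.19068.

\bibitem[De]{De} A. Dessai, Topology of positively curved $8$-dimensional manifolds with symmetry, Pacific J. Math. 249 (2011). Numbering refers to the arXiv version.

\bibitem[Fr]{Fr} T. Frankel, Manifolds with positive curvature, Pacific J. Math. 11 (1961).

\bibitem[GFL]{GFL} S. Guo, E. X. Fang and J. Lu, A metric with positive sectional curvature on $S^3\times S^3$, arXiv:2609.11980.

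\bibitem[Hal]{Hal} S. Halperin, Finiteness in the minimal models of Sullivan, Trans. Amer. Math. Soc. 230 (1977).

\bibitem[Ke]{Ke} L. Kennard, On the Hopf conjecture with symmetry, Geom. Topol. 17 (2013).

\bibitem[KWW]{KWW} L. Kennard, M. Wiemeler and B. Wilking, Splitting of torus representations and applications in the Grove symmetry program, arXiv:2106.14723.

\bibitem[LP]{LP} X. Li and P. Petersen, Positive sectional curvature on products of spheres with Riemannian submersions onto both factors, arXiv:2612.08416.

\bibitem[Ni]{Ni} J. Nienhaus, An improved four-periodicity theorem and a conjecture of Hopf with symmetry, arXiv:2211.13151.

\bibitem[NW]{NW} J. Nienhaus and D. Wulle, The Hopf conjecture with $T^3$-symmetry, arXiv:2610.22173.

\bibitem[PS]{PS} T. P\"uttmann and C. Searle, The Hopf conjecture for manifolds with low cohomogeneity or high symmetry rank, Proc. Amer. Math. Soc. 130 (2002).

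\bibitem[RS]{RS} X. Rong and X. Su, The Hopf conjecture for manifolds with abelian group actions, Commun. Contemp. Math. 7 (2005).

\bibitem[S15]{S15} Positive sectional curvature on $S^{15}\times S^{15}$, arXiv:2612.38491.

\bibitem[Wa]{Wa} N. Wallach, Compact homogeneous Riemannian manifolds with strictly positive curvature, Ann. of Math. 96 (1972).

\bibitem[Wi]{Wi} B. Wilking, Torus actions on manifolds of positive sectional curvature, Acta Math. 191 (2003).

\bibitem[Wu]{Wu} D. Wulle, Positive sectional curvature and circle symmetry on products of spheres, arXiv:2612.19318.

\end{thebibliography}

\end{document}
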